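\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\e}{\epsilon}
\newcommand{\supp}{{\rm supp}\,}
\newenvironment{result}[1]{\par\medskip\noindent{\bf Result #1.}\ \itshape}{\par\medskip}
\begin{document}
\begin{titlepage}
\begin{center}
{\ }\vspace{2cm}

{\Large\bf Quantisation, Flux Defects and Gauge Invariance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
\noindent
Representations of the Heisenberg algebra over a manifold are known to
correspond to flat unitary bundles, provided that a regularity hypothesis is
added to the commutation relations. Here no such hypothesis is made. Every
representation is shown to be a limit of representations carried by flat
U($r$) bundles with Aharonov--Bohm defects of codimension two. For a single
state and observables of order $2k$ in dimension $n$, the rank
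$r=(n+1)\binom{n+k}{n}$ suffices whatever the accuracy required. For $n\ge2$
the defects are unavoidable, and no rank below $\binom{n+k-1}{n}$ suffices.
Representations with a non degenerate position spectrum are classified
exactly, by flat U(1) bundles over open subsets of the manifold. As
applications, the observables on a compact manifold which are positive in all
defect sectors are characterised through sums of squares, and the physical
projector of a compact connected gauge group is constructed without assuming
that the constraints are self-adjoint.
\end{abstract}
\vspace{100pt}

\end{titlepage}

\section{Introduction}
\label{Sect1}

Canonical quantisation starts from local algebraic relations between positions
and momenta. Yet the quantum theories which realise these relations are
sensitive to the global topology of configuration space, and they record it in
the form of a gauge field. This link between quantisation and gauge invariance
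is the main point of Ref.~\cite{Gov}, which is based on Ref.~\cite{GV}.
Assuming a non degenerate basis of position eigenstates and a positive inner
product, these works find that representations of the Heisenberg algebra over
a manifold $M$ are labelled by the flat U(1) bundles over $M$.

Rigorous classifications of this kind go back to Segal \cite{Segal} and to the
theory of Borel kinematics \cite{DST}. A general result is that of Morchio and
Strocchi \cite{MS}, who allow any degeneracy and obtain all unitary
representations of $\pi_1(M)$. Their representations are however assumed to be
{\em regular\/}: the momenta must exponentiate to a continuous representation
of the universal covering of the connected diffeomorphism group. Likewise,
Lempert and Sz\H{o}ke \cite{LS} obtain a flat bundle from a flat field of
Hilbert spaces under an analyticity assumption, which they show cannot be
dropped. More recent work on unbounded representations \cite{Meyer,HI} is also
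directed at the integrable ones.

The commutation relations do not imply regularity. Nelson's example on a
Riemann surface \cite{Nelson} shows this. So do the Aharonov--Bohm
representations on the punctured plane, studied by Reeh \cite{Reeh}, by Arai
\cite{Arai} (who includes non abelian fluxes) and by Kurose and Nakazato
\cite{KN}. These are particular families, and to our knowledge no description
of the general representation has been given.

The purpose of this paper is to provide such a description. Its main result is
that {\em every\/} representation, over any manifold and with any degeneracy,
is a limit of flat bundles of finite rank with flux defects of codimension two.
The rank needed depends on the order of the observables but not on the
accuracy, and it is determined here up to a factor which depends only on the
dimension. Alternatively, scalar wave functions on finite branched coverings
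of $M$ suffice. In the non degenerate case considered in Refs.~\cite{Gov,GV},
an exact classification is obtained.

Two earlier results are similar in spirit. Helton and McCullough \cite{HM}
showed that sums of squares in a free algebra are detected by matrices of
bounded size. De Rosa, Lei and Young \cite{DLY}, following Burago and Ivanov
\cite{BI}, showed that polyconvexity of a first order integrand is detected by
multivalued maps. Neither result is used below.

In Sect.~\ref{Sect2} wave functions are constructed for an arbitrary
representation, and the exact classification is derived. Sect.~\ref{Sect3}
establishes the main result, and Sect.~\ref{Sect4} its sharpness.
Sect.~\ref{Sect5} applies it to positive observables, and Sect.~\ref{Sect6} to
the physical projector, which is the second theme of Ref.~\cite{Gov}. The
Conclusions indicate what remains open.

\section{The Heisenberg Algebra without Regularity}
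\label{Sect2}

Let $M$ be a connected smooth $n$ dimensional manifold without boundary, with
a Riemannian metric and the measure $d\mu=d^nq\sqrt{g(q)}$. The positions are
the smooth functions $f$ on $M$. The momenta
$\hat p(X)=-i\hbar(X+\frac12{\rm div}X)$ depend linearly on real vector fields
$X$, and obey
\begin{equation}
\begin{gathered}
{}[f,\hat p(X)]=i\hbar\,Xf\ ,\qquad
[\hat p(X),\hat p(Y)]=-i\hbar\,\hat p([X,Y])\ ,\\
\hat p(fX)=\tfrac12\left(f\hat p(X)+\hat p(X)f\right)\ .
\end{gathered}
\label{eq:CCR}
\end{equation}
This is the coordinate free form of the Heisenberg algebra \cite{MS}. By
Rinehart's theorem \cite{Rinehart}, the algebra generated by $C^\infty(M)$ and
the $\hat p(X)$ under these relations is the algebra $\D$ of differential
operators of finite order with smooth complex coefficients. We write $\D_k$
for the operators of order at most $k$, and $P^\dagger$ for the formal adjoint.
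Fix real vector fields $X_1,\dots,X_d$ spanning each tangent space, and let
$X_I$ denote their products, of length $|I|\ge0$. Removing one principal
symbol after another, every $P\in\D_{2k}$ may be written as
\begin{equation}
P=\sum_{|I|,|J|\le k}X_I^\dagger f_{IJ}X_J\ ,
\label{eq:split}
\end{equation}
with functions $f_{IJ}$ depending linearly and continuously on $P$ in the
$C^\infty$ topology of its coefficients.

A single assumption is made. A {\em representation\/} is a complex inner
product space $V$ with a unital action of $\D$ such that
$\langle\varphi|P\psi\rangle=\langle P^\dagger\varphi|\psi\rangle$. No
continuity, self-adjointness or separability is required. Density in $V$ refers
to the seminorms $\|P\psi\|$. The completion of $V$ for these seminorms is
again a representation, called its closure \cite{Sch}. In view of
Ref.~\cite{MS}, by a {\em regular\/} representation we mean the space of
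smooth compactly supported sections of the flat Hilbert bundle defined by a
unitary representation of $\pi_1(M)$.

If $c>\sup|f|$, then $c^2-|f|^2$ is the square of a smooth real function.
Hence
\begin{equation}
\|f\psi\|\le\sup|f|\ \|\psi\|\ .
\label{eq:bound}
\end{equation}
Call $\psi$ compactly supported if $\chi\psi=\psi$ for some
$\chi\in C_c^\infty(M)$. Such states are dense. Indeed, take a proper smooth
function $\rho\ge1$ and set $\chi_j=b(\rho/j)$, where
$b\in C_c^\infty(\mathbb R)$ equals one on $[0,1]$. Then
\[
P\chi_j-P=\frac{\chi_j-1}{\rho}\,\rho P+\sum_{l\ge1}j^{-l}b^{(l)}(\rho/j)P_l\ ,
\]
with finitely many operators $P_l$ independent of $j$, so that
$P\chi_j\psi\to P\psi$ by (\ref{eq:bound}).

Wave functions may now be constructed. By (\ref{eq:bound}) there is a
generalised function $(\varphi,\psi)$ on $M$, in fact a measure, such that
\begin{equation}
\langle\varphi|f\psi\rangle=\int_Md\mu\ f\,(\varphi,\psi)\ ,\qquad
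f\in C_c^\infty(M)\ .
\label{eq:local}
\end{equation}
Since $X^\dagger f+fX=-{\rm div}(fX)$ as operators, one has in the sense of
distributions
\begin{equation}
X(\varphi,\psi)=(X\varphi,\psi)+(\varphi,X\psi)\ .
\label{eq:Leibniz}
\end{equation}
Iterating, all derivatives of $(\varphi,\psi)$ are measures. By the Sobolev
embedding theorem, $(\varphi,\psi)$ is therefore a {\em smooth function\/}. It
is sesquilinear over $C^\infty(M)$, and $(\psi,\psi)\ge0$ because
$\langle\psi|f^2\psi\rangle\ge0$ for real $f$. Using the $\chi_j$,
(\ref{eq:local}) extends to $f=1$.

Let $H_q$ be the Hilbert space obtained from $V$ and the form
$(\cdot,\cdot)(q)$ by discarding null vectors and completing. Let
$\psi(q)\in H_q$ be the class of $\psi$, and $|\psi|=(\psi,\psi)^{1/2}$. Since
$(f\psi)(q)=f(q)\psi(q)$, the vector $(P\psi)(q)$ depends only on the
coefficients of $P$ at $q$. Local coordinate expressions may thus be applied
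to states, a fixed cut-off being understood. The $H_q$ form a flat smooth field
of Hilbert spaces in the sense of Ref.~\cite{LS}. Such a field need not be a
bundle, and need not admit any parallel transport.

We call $m(q)=\dim H_q$ the multiplicity. Suppose $m(q)\ge r$. The
Gram--Schmidt process then gives states $u_1,\dots,u_r$ which are orthonormal
at every point of a neighbourhood $O$ of $q$, so that the set $\{m\ge r\}$ is
open. If $r\ge2$, the map $fu_1\mapsto fu_2$, $f\in C_c^\infty(O)$, is an
isometry between orthogonal subspaces which intertwines the positions. A non
degenerate position spectrum therefore forces $m\le1$ everywhere, and is
covered by the case $r=1$ of the following statement.

\begin{result}{A}
Suppose that $m$ takes no values other than $0$ and an integer $r\ge1$. Then
the open set $U=\{m=r\}$ carries a flat {\rm U($r$)} bundle $E$ such that
$C_c^\infty(U,E)$ is a dense subrepresentation of $V$. Every pair $(U,E)$
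occurs. Two such representations have unitarily equivalent closures if and
only if their sets $U$ coincide and their bundles are gauge equivalent.
\end{result}

To see this, note that the local orthonormal bases $u_j$ make the spaces
$H_q$, $q\in U$, into a smooth hermitian bundle $E$. Each $\psi\in V$ is a
smooth section, with components $(u_j,\psi)$, and (\ref{eq:local}) embeds $V$
isometrically in $L^2(U,E)$. By (\ref{eq:Leibniz}), $X\psi$ vanishes on any
open set where $\psi$ does. The vector fields thus define a connection, which
is unitary by (\ref{eq:Leibniz}) and flat by (\ref{eq:CCR}). A partition of
unity shows that $C_c^\infty(U,E)\subset V$.

For density, let $\psi$ be compactly supported. There is nothing to prove if
$U=M$. Otherwise let $\ell(q)$ be the distance to $M\setminus U$. By
(\ref{eq:Leibniz}), the smooth function $|P\psi|^2$ vanishes on $M\setminus U$
with all its derivatives, so that $|P\psi|=O(\ell^N)$ for all $P$ and $N$.
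Choose cut-offs $\chi_\e$ which, near the support of $\psi$, vanish for
$\ell\le\e$, equal one for $\ell\ge3\e$, and have derivatives of order $j$ of
size $O(\e^{-j})$. Then $\chi_\e\psi\in C_c^\infty(U,E)$, and Leibniz's rule
gives $\|P(1-\chi_\e)\psi\|\to0$.

Finally, $|(\varphi,\psi)(q)|$ is bounded by the local $L^1$ norms of the
derivatives of $(\varphi,\psi)$ up to order $n$, hence by a finite sum of
products $\|P\varphi\|\|Q\psi\|$. Passing to the closure therefore changes
neither the $H_q$ nor the connection. Thus $(U,E)$ is an invariant of the
closure, and it determines the closure by density. Every pair is realised by
$C_c^\infty(U,E)$ itself, which completes the proof.

The classification of Refs.~\cite{Gov,GV} is recovered as the case $m\equiv1$.
The complete list for a non degenerate spectrum consists of an open set $U$
together with a class in $H^1(U;{\rm U}(1))$. It includes the examples of
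Refs.~\cite{Reeh,KN}, for which $M\setminus U$ is finite and is thus not seen
by the spectral measure of the positions.

\section{Flat Bundles with Flux Defects}
\label{Sect3}

When $m$ is infinite, or varies in an irregular way, the above argument is not
available. The following class of representations nevertheless accounts for
the general case.

Let $Z\subset M$ be a closed set which is a countable union of submanifolds of
codimension at least two. It has measure zero, and by general position it does
not disconnect any connected open set. A {\em defect bundle\/} of rank $r$ is
a flat U($r$) bundle $E$ over $M\setminus Z$, or equivalently a homomorphism
$\pi_1(M\setminus Z)\to{\rm U}(r)$. Let $V(E)$ consist of the sections $w$ of
$E$ which vanish outside a compact subset of $M$ and have the following
property: every point of $M$ has a connected neighbourhood $O$ on which $w$ is
a finite sum
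\begin{equation}
w=\sum_if_i\,e_i\ ,\qquad f_i\in C^\infty(O)\ ,\qquad
\nabla e_i=0\ \ {\rm on}\ O\setminus Z\ .
\label{eq:defect}
\end{equation}
Close to a defect, the wave function thus lies in the subspace left invariant
by the local holonomies. It need not vanish there.

The algebra acts through the connection, so that $Pw=\sum_i(Pf_i)e_i$. The
products $(e_i,e_j)$ are constant on $O\setminus Z$. Inner products of
sections therefore extend smoothly across $Z$, and integration by parts
produces no boundary term. Hence $V(E)$ is a representation, with $m\le r$.
When all holonomies are permutation matrices, its states are scalar wave
functions on an $r$-sheeted covering of $M$ branched over $Z$, possibly
disconnected.

Set $N_k=\binom{n+k}{n}$. The main result of this paper is as follows.

\begin{result}{B}
Let $V$ be any representation, let $\psi_1,\dots,\psi_s\in V$ be compactly
supported, and let $k\ge1$. For every small $\e>0$ there exist a defect bundle
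$E$ of rank
\[
r=s(n+1)N_k
\]
and states $w_1,\dots,w_s\in V(E)$, supported in a compact set independent of
$\e$, such that for all $P,Q\in\D_k$
\begin{equation}
\sup_M\left|(Pw_a,Qw_b)-(P\psi_a,Q\psi_b)\right|\le C_{P,Q}\,\e\ ,
\label{eq:main}
\end{equation}
with $C_{P,Q}$ independent of $\e$. In particular,
$\langle w_a|Pw_b\rangle\to\langle\psi_a|P\psi_b\rangle$ for every
$P\in\D_{2k}$. The same holds with permutation holonomies, if the rank is
allowed to depend on $\e$.
\end{result}

The convergence of matrix elements follows from (\ref{eq:main}) and
(\ref{eq:split}). To establish (\ref{eq:main}), we expand the $\psi_a$ on small
patches in states which are almost covariantly constant, replace the inner
products of these states by constants, and realise these constants in a defect
bundle. All constants implied by $O(\cdot)$ are independent of $\e$ and of the
patch.

\medskip\noindent{\em The patches.}
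Let $K$ be a compact neighbourhood of the supports. We use the fact that $K$
has Nagata dimension at most $n$ \cite{LaSch}. This means that there is a
constant $c$ such that, for every $\e$, $K$ is covered by sets $C_\lambda$ of
diameter at most $c\e$, with no subset of $K$ of diameter at most $\e$ meeting
more than $n+1$ of them. The cover is finite by compactness.

Let $B_\lambda$ be the open $\e/2$ neighbourhood of $C_\lambda$. No point lies
in more than $n+1$ of the $B_\lambda$. Choose
$\zeta_\lambda\in C_c^\infty(B_\lambda)$ equal to one on $C_\lambda$, with
derivatives of order $j\ge0$ of size $O(\e^{-j})$. The functions
$\theta_\lambda=\zeta_\lambda\prod_{\lambda'<\lambda}(1-\zeta_{\lambda'})$ obey
the same bounds, and add up to one on $K$. For each patch, let $z$ denote
coordinates centred at a point $q_\lambda\in B_\lambda$, obtained by
translating one of finitely many fixed charts.

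\medskip\noindent{\em Almost constant states.}
In multi-index notation, consider the operator
\[
T_\lambda=\sum_{|\gamma|\le2k}\frac{(-z)^\gamma}{\gamma!}\,\partial^\gamma\ .
\]
It is a truncation of the familiar formal projection onto horizontal sections
\cite{Katz}, and it obeys the operator identities
\begin{align}
\partial_\nu T_\lambda&=\sum_{|\gamma|=2k}\frac{(-z)^\gamma}{\gamma!}\,
\partial^\gamma\partial_\nu\ ,\label{eq:T1}\\
\sum_{|\alpha|\le k}\frac{z^\alpha}{\alpha!}\,T_\lambda\partial^\alpha&=
1+\sum_{k<|\gamma|\le3k}c_\gamma\,z^\gamma\partial^\gamma\ ,\label{eq:T2}
\end{align}
with numerical constants $c_\gamma$. The first is a telescoping sum. In the
second, the terms of order $1,\dots,k$ cancel by the binomial formula.

For each triple $i=(\lambda,\alpha,a)$ with $|\alpha|\le k$, define
\[
u_i=T_\lambda\partial^\alpha\psi_a\in V\ ,\qquad
f_i=\theta_\lambda\frac{z^\alpha}{\alpha!}\ ,\qquad B_i=B_\lambda\ ,
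\]
and let $I_a$ be the set of triples with last entry $a$. A point lies in $B_i$
for at most $r$ values of $i$. The continuous functions
$|\partial^\gamma\psi_a|$ are bounded. Hence by (\ref{eq:T1}), at distances
$O(\e)$ from $q_\lambda$,
\begin{equation}
|u_i|=O(1)\ ,\qquad
|\partial^\beta u_i|=O(\e^{2k+1-|\beta|})\quad(1\le|\beta|\le k)\ ,
\label{eq:u}
\end{equation}
while $\partial^\beta f_i=O(\e^{-|\beta|})$. By (\ref{eq:T2}),
\[
\sum_{i\in I_a}f_iu_i-\psi_a=\sum_\lambda\theta_\lambda
\sum_{k<|\gamma|\le3k}c_\gamma z^\gamma\partial^\gamma\psi_a\ .
\]
Apply $P\in\D_k$ to this identity. The right hand side becomes pointwise
$O(\e)$. On the left hand side, the terms in which some derivative falls on
$u_i$ are $O(\e^{k+1})$ by (\ref{eq:u}). Therefore, uniformly in $q$,
\begin{equation}
(P\psi_a)(q)=\sum_{i\in I_a}(Pf_i)(q)\,u_i(q)+O(\e)\ ,
\label{eq:expansion}
\end{equation}
where the functions $Pf_i$ are $O(\e^{-k})$.

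\medskip\noindent{\em Constant inner products.}
Suppose that $B_i$ meets $B_j$. By (\ref{eq:Leibniz}) and (\ref{eq:u}), the
gradient of $(u_i,u_j)$ is $O(\e^{2k})$ on a ball of radius $O(\e)$ containing
both sets. Choose points $q_{ij}=q_{ji}\in B_i\cap B_j$ and set
\[
G_{ij}=(u_i,u_j)(q_{ij})+C\e^{2k+1}\delta_{ij}\ .
\]
No value is assigned to $G_{ij}$ when $B_i$ and $B_j$ are disjoint. One has
$G_{ji}=\overline{G_{ij}}$ and
\begin{equation}
G_{ij}=(u_i,u_j)(q)+O(\e^{2k+1})\ ,\qquad q\in B_i\cap B_j\ .
\label{eq:G}
\end{equation}
For a given $q$, consider the submatrix of $G$ on the indices with $q\in B_i$.
Its size is at most $r$. It is the sum of the Gram matrix of the $u_i(q)$, of
an error $O(\e^{2k+1})$ independent of $C$, and of $C\e^{2k+1}$ times the
identity. Fixing $C$ large enough, independently of $\e$ and $q$, makes all
these submatrices positive definite.

Combining (\ref{eq:expansion}) with (\ref{eq:G}), and noting that at most
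$r^2$ terms contribute at each point, one finds
\begin{equation}
(P\psi_a,Q\psi_b)=\sum_{i\in I_a,\,j\in I_b}\overline{(Pf_i)}\,(Qf_j)\,G_{ij}
+O(\e)\ .
\label{eq:frozen}
\end{equation}

\medskip\noindent{\em The bundle.}
Take a smooth locally finite triangulation of $M$, so fine that any closed
simplex which meets $\supp f_i$ lies in $B_i$. Let $Z$ be its $(n-2)$-skeleton.
For a closed simplex $\sigma$, let $S(\sigma)$ be the set of those $i$ for
which $\sigma$ meets $\supp f_i$. This set has at most $r$ elements, and $G$ is
positive definite on it. Moreover $S(\sigma)\subset S(\tau)$ whenever $\sigma$
is a face of $\tau$.

For each $n$-simplex $\tau$, choose vectors $e_i^\tau\in\mathbb C^r$,
$i\in S(\tau)$, whose inner products are the $G_{ij}$. Each $(n-1)$-simplex
$\sigma$ is a face of exactly two $n$-simplices $\tau$ and $\tau'$. For
$i\in S(\sigma)$ the two families have the same inner products, so that there
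is a matrix $g_\sigma\in{\rm U}(r)$ with
\begin{equation}
g_\sigma\,e_i^\tau=e_i^{\tau'}\ ,\qquad i\in S(\sigma)\ .
\label{eq:glue}
\end{equation}
Glue the trivial flat bundles over the open $n$-simplices across the open
$(n-1)$-simplices by means of the constant matrices $g_\sigma$. Since $Z$ has
been removed, there is no cocycle condition to check. This defines a defect
bundle $E$ of rank $r$.

The union $O_i$ of the interiors of all simplices $\sigma$ with
$i\in S(\sigma)$ is an open set containing $\supp f_i$. By (\ref{eq:glue}), the
vectors $e_i^\tau$ define a covariantly constant section $e_i$ on
$O_i\setminus Z$. Hence
\[
w_a=\sum_{i\in I_a}f_i\,e_i
\]
belongs to $V(E)$. Inside each $n$-simplex, $(Pw_a,Qw_b)$ is exactly the sum in
(\ref{eq:frozen}). This proves (\ref{eq:main}) on a dense set, and thus
everywhere by continuity.

\medskip\noindent{\em Permutation holonomies.}
Only the choice of the $e_i^\tau$ has to be changed. For each of the finitely
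many simplices with $S(\sigma)\ne\emptyset$, consider the centred, circularly
symmetric complex Gaussian vector $(Y_i)_{i\in S(\sigma)}$ for which
$\overline{Y_i}Y_j$ has mean $G_{ij}$. These probability laws are consistent:
the law of a face is a marginal of the law of the simplex. Round all the $Y_i$
by one and the same map from $\mathbb C$ to a finite set
$\Gamma\subset\mathbb C$. The laws remain consistent, and their second moments
change arbitrarily little if $\Gamma$ is a large and fine enough grid.

Consistent families of laws on the finite sets $\Gamma^{S(\sigma)}$ form a
polytope defined over the rationals, in which rational points are dense. We
may thus assume that all probabilities are multiples of some $1/N$, and that
all second moments are within $\e^{2k+1}$ of the $G_{ij}$.

For each $\tau$, list $N$ points of $\Gamma^{S(\tau)}$ with these frequencies.
Let $\sqrt N\,e_i^\tau\in\mathbb C^N$ be the vector of their $i$-th entries.
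For adjacent $\tau$ and $\tau'$, the two lists restricted to $S(\sigma)$ agree
up to order. Hence (\ref{eq:glue}) holds with a permutation matrix. The change
in the $G_{ij}$ alters (\ref{eq:frozen}) only by $O(\e)$, and Result B is
proved. (The passage from consistent rational marginals to finite covers is
known for graphs \cite{Von}.)

\medskip
Conversely, any pointwise limit of functionals $P\mapsto\langle w|Pw\rangle$ is
positive on $\D$, and so defines a representation through the
Gelfand--Naimark--Segal construction. Since compactly supported states are
dense, {\em the positive functionals on the Heisenberg algebra are exactly the
limits of expectation values in defect bundles\/}. For $n=1$ the set $Z$ is
empty, so that regular representations suffice. For $n=2$ it consists of point
fluxes, and for $n=3$ of a network of flux lines.

\section{The Need for Defects and for Non Abelian Fluxes}
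\label{Sect4}

One may ask whether a better construction could dispense with the defects, or
use only U(1) fluxes. Neither is possible, even if statistical mixtures of
sectors are allowed.

\begin{result}{C}
Let $n\ge2$, $k\ge1$ and $R=N_{k-1}$. There is a hermitian $P\in\D_{2k}$,
supported in a coordinate ball, which has a negative expectation value in some
representation, although $\langle\psi|P\psi\rangle\ge0$ in every regular
representation and in every representation with $m<R$ everywhere.
\end{result}

Identify a coordinate ball with $\mathbb R^n$, and let $U$ be the complement in
it of the two affine subspaces $\Pi_\pm=\{z^1=\pm1,\ z^2=0\}$. Let $\Omega$ be
the set of points of the cube $(-3,3)^n$ at distance greater than $1/2$ from
both. It is a bounded connected Lipschitz domain. Let $\vartheta_\pm$ be the
polar angle around $\Pi_\pm$, measured from the direction pointing away from
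the origin. Set $\omega_\pm=b(\vartheta_\pm)d\vartheta_\pm$, where $b$ is a
bump function of unit integral supported in $|\vartheta|<\pi/4$. These closed
forms have disjoint supports in $U$, so that
\[
\nabla=d+it\,(A_+\omega_++A_-\omega_-)
\]
is a flat unitary connection on $E=U\times\mathbb C^R$. Here
$A_+={\rm diag}(1,\dots,R)$, and all entries of $A_-$ are equal to one.

The holonomies within $\Omega$ include $e^{itA_+}$ and $e^{itA_-}$. For small
$t>0$ they fix no non zero vector, and only scalars commute with both. Thus
neither $E^*$ nor the bundle of traceless endomorphisms of $E$ has a non zero
covariantly constant section over $\Omega$. For sections $W$ of the former and
$B_0$ of the latter, it follows that
\begin{equation}
\int_\Omega|W|^2\le C\int_\Omega|\nabla W|^2\ ,\qquad
\int_\Omega|B_0|\le C\int_\Omega|\nabla B_0|\ .
\label{eq:Poincare}
\end{equation}
Otherwise, by Rellich's theorem, a sequence of normalised counterexamples
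would have a subsequence converging to a non zero covariantly constant
section.

Let $v$ be the section of $E$ with components $z^\beta/\beta!$, $|\beta|<k$.
The matrix of its derivatives $\partial^\alpha v$, $|\alpha|<k$, is triangular
with unit diagonal. Fix a real $\chi\in C_c^\infty(U)$ equal to one on
$\Omega$. For small $t$, the $\nabla^\alpha v$ with $|\alpha|<k$ still form a
frame near $\supp\chi$. Write
$\nabla_\nu\nabla^\alpha v=\sum_{|\beta|<k}c_{\nu\alpha}^\beta\nabla^\beta v$
there, and define the scalar operators
\[
L_{\nu\alpha}=\partial_\nu\partial^\alpha-
\sum_{|\beta|<k}c_{\nu\alpha}^\beta\,\partial^\beta\ ,\qquad|\alpha|<k\ .
\]
They have order at most $k$ and annihilate $v$. With
$|L\psi|^2=\sum_{\nu,\alpha}|L_{\nu\alpha}\psi|^2$, we claim that there is a
constant $c>0$ such that
\begin{equation}
\int_\Omega d\mu\,|L\psi|^2\ge c\int_\Omega d\mu\,|\psi|^2
\label{eq:gap}
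\end{equation}
in both classes of representations named in Result C.

Define linear maps $W_q:E_q\to H_q$ by
$W(\nabla^\alpha v)=\partial^\alpha\psi$, so that $|\psi|\le C|W|$ on $\Omega$.
In a regular representation, the $H_q$ form a trivial flat Hilbert bundle over
the ball, and $(\nabla_\nu W)(\nabla^\alpha v)=L_{\nu\alpha}\psi$. Applying the
first inequality in (\ref{eq:Poincare}) to each component of $W$ and summing
gives (\ref{eq:gap}).

Suppose instead that $m<R$. By (\ref{eq:Leibniz}), $B=W^\dagger W$ is a smooth
endomorphism of $E$, with
\[
\left(\nabla^\alpha v,(\nabla_\nu B)\nabla^\beta v\right)=
(L_{\nu\alpha}\psi,\partial^\beta\psi)+(\partial^\alpha\psi,L_{\nu\beta}\psi)\ .
\]
Hence $|\nabla B|\le C({\rm tr}B)^{1/2}|L\psi|$. Now $B$ has a kernel at every
point, so its traceless part $B_0$ has the eigenvalue $-{\rm tr}B/R$. The
second inequality in (\ref{eq:Poincare}) then gives
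\[
\int_\Omega{\rm tr}B\le R\int_\Omega|B_0|\le
C'\left(\int_\Omega{\rm tr}B\right)^{1/2}
\left(\int_\Omega|L\psi|^2\right)^{1/2}\ ,
\]
and (\ref{eq:gap}) follows again.

Finally, take a non zero $\chi_0\in C_c^\infty(\Omega)$ with
$0\le\chi_0\le1$, and set
\[
P=\sum_{\nu,\alpha}(\chi L_{\nu\alpha})^\dagger(\chi L_{\nu\alpha})
-c\,\chi_0^2\ .
\]
By (\ref{eq:gap}), this operator is non negative in both classes. In the
representation $C_c^\infty(U,E)$, a state equal to $v$ near $\supp\chi$ gives
the negative value $-c\|\chi_0v\|^2$. This proves Result C.

Hence for $n\ge2$, the smallest rank $r(n,k)$ which approximates every single
state on $\D_{2k}$ satisfies
\[
\binom{n+k-1}{n}\le r(n,k)\le(n+1)\binom{n+k}{n}\ ,
\]
and grows exactly as $k^n$. Codimension two is also optimal. Defects of higher
codimension carry no local holonomy, so that the bundle extends across them
and the representation is regular.

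\section{Positive Observables and Sums of Squares}
\label{Sect5}

Result B identifies the inequalities which follow from the commutation
relations alone. Let $M$ be compact, and let $\Sigma_k$ be the cone of finite
sums $\sum_jA_j^\dagger A_j$ with $A_j\in\D_k$. Set
$\Lambda=\sum_{|I|\le k}X_I^\dagger X_I$.

\begin{result}{D}
For a hermitian $P\in\D_{2k}$, the following conditions are equivalent:
{\rm(i)} $P$ is non negative in every defect bundle of rank $(n+1)N_k$;
{\rm(ii)} $P$ is non negative in every representation;
{\rm(iii)} $P+\eta\Lambda\in\Sigma_k$ for every $\eta>0$.
\end{result}

Clearly (iii) implies (i), and (i) implies (ii) by Result B. To show that (ii)
implies (iii), we follow the usual scheme of separating by a functional and
extending that functional order by order. It is used for polynomial algebras
in, for instance, Refs.~\cite{Sch,ZK}. Here a smoothing step is needed in
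between.

First, any hermitian element of $\D_{2k}$ enters $\Sigma_k$ once a large
multiple of $\Lambda$ is added. This follows from (\ref{eq:split}) and, for
$c>\sup|f|^2$, from the identity
\begin{align*}
X_I^\dagger fX_J&+X_J^\dagger\bar fX_I+X_I^\dagger X_I+cX_J^\dagger X_J\\
&=(X_I+fX_J)^\dagger(X_I+fX_J)+X_J^\dagger(c-|f|^2)X_J\ .
\end{align*}
Thus $\Lambda$ is an algebraic interior point of $\Sigma_k$. Suppose that
$P+\eta\Lambda\notin\Sigma_k$. The Hahn--Banach theorem gives a linear
functional $F$ on $\D_{2k}$, real on hermitian elements and non negative on
$\Sigma_k$, with $F(\Lambda)>0$ and $F(P+\eta\Lambda)\le0$. In particular
$F(P)<0$. As in (\ref{eq:bound}), the Cauchy--Schwarz inequality gives
$|F(X_I^\dagger fX_J)|\le F(\Lambda)\sup|f|$. By (\ref{eq:split}), $F$ is
therefore a distribution in the coefficients of its argument.

Next, $F$ is smoothed by de Rham's method. Let $\Phi_t$, $t\in\mathbb R^d$, be
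the composition of the flows of $X_1,\dots,X_d$ for the times $t_1,\dots,t_d$,
and let $U_t$ be the induced unitary operator on $L^2(M)$. Replace $F(Q)$ by
the average of $F(U_t^\dagger QU_t)$ against a smooth probability density
concentrated near $t=0$. Positivity on $\Sigma_k$ is preserved, and so is
$F(P)<0$. The coefficients of $U_t^\dagger QU_t$ at $q$ are smooth linear
combinations of those of $Q$ at $\Phi_t(q)$, and $t\mapsto\Phi_t(q)$ is a
submersion near $t=0$. The averaging thus has a smooth kernel. The new $F$
integrates the coefficients of $Q$ against a smooth field of $2k$-jets.

Using Taylor polynomials and a partition of unity, we may then write
\begin{equation}
F(Q)=\int_Md\mu(q)\ Q_{q'}{\cal K}(q,q')\Big|_{q'=q}
\label{eq:kernel}
\end{equation}
for a smooth kernel ${\cal K}$ on $M\times M$, which may be replaced by its
hermitian part. This formula defines $F$ on all of $\D$. Integrating by parts,
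\[
F(A^\dagger fB)=\int_Md\mu(q)\,f(q)\,h_q(A,B)\ ,\qquad
h_q(A,B)=\bar A_qB_{q'}{\cal K}(q,q')\Big|_{q'=q}\ .
\]
The hermitian form $h_q$ involves only the coefficients of $A$ and $B$ at $q$,
and it is positive semi-definite up to order $k$. Add to ${\cal K}$ a small
positive multiple of $\sum_j\overline{a_j(q)}a_j(q')$, where the $k$-jets of
the finitely many functions $a_j$ span the jet space at each point. Then $h_q$
is positive definite up to order $k$, and still $F(P)<0$.

Suppose now that $h_q$ is positive definite up to order $l-1\ge k$. Choose an
embedding $\iota$ of $M$ in a euclidean space, and add
$t(-1)^l|\iota(q)-\iota(q')|^{2l}$ to ${\cal K}$. This changes neither $F$ on
$\D_{2l-1}$, nor $h_q(A,B)$ for $A,B\in\D_l$ when one of them has order below
$l$. Use coordinates which are orthonormal at $q$ for the induced metric, and
recall that $|z|^{2l}$ is a positive multiple of
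$\int_{S^{n-1}}d\xi\,(z\cdot\xi)^{2l}$. If $A$ and $B$ have the principal parts
$a(\partial)$ and $b(\partial)$ of order $l$, then $h_q(A,B)$ changes by a
positive multiple of
\[
t\int_{S^{n-1}}d\xi\ \overline{a(\xi)}\,b(\xi)\ .
\]
This form is positive definite on principal parts. Taking Schur complements
and using the compactness of $M$, $h_q$ is positive definite up to order $l$
for large $t$.

By induction one obtains a positive functional on all of $\D$ with $F(P)<0$.
Its Gelfand--Naimark--Segal representation violates (ii), which proves
Result D.

As an example, take a flat torus with $X_\nu=\partial_\nu$, and a Hamiltonian
$H(\hat p)$ given by a real polynomial of degree at most $2k$. Evaluating (iii)
on plane waves gives
\[
H(\hbar\xi)+\eta\Lambda(\xi)=\sum_j\int d\mu(q)\,|a_j(q,\xi)|^2\ ,
\]
where the $a_j$ are polynomials in $\xi$ of degree at most $k$. This holds on a
lattice, and thus for all real $\xi$. The right hand side is a positive
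semi-definite quadratic form in the monomials, hence a sum of squares of
polynomials. Such sums form a closed cone in each degree, so that we may let
$\eta\to0$. The converse being obvious, {\em $H(\hat p)$ is non negative in all
defect bundles of rank $(n+1)N_k$ if and only if $H$ is a sum of squares of
polynomials\/}.

In regular representations, by contrast, it is enough that $H$ be non negative
as a function. Motzkin's polynomial \cite{Motzkin},
\[
H=p_1^4p_2^2+p_1^2p_2^4-3p_1^2p_2^2+1\ ,
\]
is non negative but is not a sum of squares. The corresponding Hamiltonian on
the 2-torus is therefore non negative in every sector of
Refs.~\cite{Gov,MS}, yet has a negative expectation value in a flat U(30)
bundle with finitely many point fluxes.

\section{Gauge Invariance and the Physical Projector}
\label{Sect6}

Let a compact connected Lie group $G$ act on $M$ by isometries, $M$ being
arbitrary again. Let $\xi_a$ be the generating vector fields, so that the
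constraints are $\hat\phi_a=-i\hbar\xi_a$. Klauder's physical projector
\cite{Klauder,Gov} is the average ${\cal E}=\int_Gdg\,U(g)$ of the
exponentiated constraints. Its definition presupposes that the $\hat\phi_a$
exponentiate, which is false in a general representation. Nevertheless, this
causes no difficulty on the states which matter. Let $V_0$ be the space of
compactly supported solutions in $V$ of Dirac's conditions
$\hat\phi_a\psi=0$.

\begin{result}{E}
In any representation, the constraints exponentiate to a unitary
representation of $G$ on the subrepresentation $\D V_0$ generated by $V_0$,
and ${\cal E}$ maps $\D V_0$ onto $V_0$. Suppose moreover that $G$ acts freely,
and let $n'=\dim M/G\ge1$. Then the expectation values on $\D_{2k}$ of any
$\psi\in V_0$ are limits of those of states $w={\cal E}w$ in defect bundles of
rank $(n'+1)\binom{n'+k}{n'}$ whose defects are $G$ invariant.
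\end{result}

Let $P^g$ denote the transform of $P\in\D$ by $g\in G$, and let
$\psi,\psi'\in V_0$. By (\ref{eq:bound}), $P^g\psi$ depends smoothly on $g$.
The derivatives of $\langle\psi'|P^g\psi\rangle$ with respect to $g$ are
combinations of the $\langle\psi'|[\xi_a,P^g]\psi\rangle$, which vanish. Since
$G$ is connected, these matrix elements do not depend on $g$. Hence
\[
U(g)\sum_jP_j\psi_j=\sum_jP_j^g\psi_j\ ,\qquad\psi_j\in V_0\ ,
\]
preserves inner products, and is a well defined continuous unitary
representation. Its generators are the constraints, because
$[\xi_a,P]\psi=\xi_aP\psi$. Moreover ${\cal E}P\psi=P_{\rm av}\psi$, where
$P_{\rm av}=\int_Gdg\,P^g$ commutes with the $\xi_a$. Thus
${\cal E}P\psi\in V_0$, while ${\cal E}$ is the identity on $V_0$.

Now let the action be free, and choose a connection on the principal bundle
$M\to M/G$. Invariant functions, and horizontal lifts of vector fields on
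$M/G$, commute with the $\xi_a$ and so act on $V_0$. The commutator of two
lifts differs from the lift of the commutator by a vertical field, which
annihilates $V_0$. Hence $V_0$ is a representation of the Heisenberg algebra
over $M/G$, for the image of the measure $\mu$.

Up to terms ending with some $\xi_a$, any $P\in\D_{2k}$ is a sum of products of
at most $2k$ horizontal lifts, multiplied on the left by functions. Averaging
these functions over $G$ does not change expectation values in $V_0$. Therefore
$\langle\psi|P\psi\rangle=\langle\psi|P_{\rm red}\psi\rangle$, where
$P_{\rm red}$ is an operator of order at most $2k$ on $M/G$ which does not
depend on the representation. It remains to apply Result B on $M/G$, and to
pull the bundles and the states back to $M$. The states so obtained obey
Dirac's conditions, and Result E follows.

No section of $M\to M/G$ has been chosen in this argument. The projector thus
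remains free of gauge fixing, and of Gribov problems, outside the regular
representations.

\section{Conclusions}
\label{Sect7}

Flat gauge fields account for all representations of the Heisenberg algebra
over a manifold, once defects of codimension two and limits are admitted. The
flat U(1) bundles of Refs.~\cite{Gov,GV} are the representations of constant
multiplicity one. The regular representations approximate all others only in
dimension one. In higher dimensions non abelian fluxes are required, with a
rank which grows as the $n$-th power of the order of the observables, and they
are also sufficient.

These results have the following limits. When the multiplicity is infinite or
takes several non zero values, Result B describes representations up to
approximation of their matrix elements, and not up to unitary equivalence. All
smooth functions of the positions are required to act, as is natural on a
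manifold, so that no claim is made about representations of the smaller
algebra of polynomials in $\hat q$ and $\hat p$. Finally, when the gauge group
does not act freely, Result B still approximates every physical state, but we
have not shown that the approximating states can be chosen to obey the
constraints exactly.

\end{document}
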